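# A short proof of the capacity theorem for arbitrarily varying wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bjelaković, Boche and Sommerfeld showed that the strong secrecy capacity of an arbitrarily varying wiretap channel is zero if the main channel is symmetrisable, and otherwise equals the random-code secrecy capacity. They also gave a lower bound and a multi-letter formula when the eavesdropper has a best channel. We give a short, self-contained proof of all these statements, for arbitrary state sets. Earlier proofs rest on the Csiszár–Narayan positivity theorem, which we replace by two short lemmas. Non-symmetrisability yields an antisymmetric score on letters, and the receiver selects the codeword that outscores every rival. No coding theorem is quoted, and no compound channel, robustification lemma or doubly exponential covering estimate is needed.

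## 1. The theorem

Let $\mathcal X,\mathcal Y,\mathcal Z$ be finite alphabets and let $S$ be any nonempty set of states. An *arbitrarily varying wiretap channel* consists of channels $W_s:\mathcal X\to\mathcal Y$ to the receiver and $V_s:\mathcal X\to\mathcal Z$ to the eavesdropper, for $s\in S$.

For $\mathbf s\in S^n$ put $W_{\mathbf s}=W_{s_1}\otimes\dots\otimes W_{s_n}$. For a finitely supported distribution $q$ on $S$ put $W_q=\sum_s q(s)W_s$. Define $V_{\mathbf s}$ and $V_q$ likewise. Let $\overline{\mathcal W}$ be the closure of the set of all $W_q$. Logarithms are natural.

A *code* $c$ of length $n$ with $J$ messages consists of a stochastic encoder $[J]\to\mathcal X^n$ and a decoder $\mathcal Y^n\to[J]$. For a uniform message $M$, let $e(c,\mathbf s)$ be its error probability over $W_{\mathbf s}$. Its *leakage* is $\ell(c,\mathbf s)=I(M;Z_{\mathbf s})$, where $Z_{\mathbf s}$ is the output of $V_{\mathbf s}$.

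The *random-code secrecy capacity* $C_{\rm ran}$ is the supremum of $\liminf\frac1n\log J_n$ over sequences of randomly chosen codes $c_n$, of length $n$ with $J_n$ messages, such that
$$\sup_{\mathbf s}\mathbb E\,e(c_n,\mathbf s)\to0,\qquad \sup_{\mathbf s}\mathbb E\,\ell(c_n,\mathbf s)\to0. \tag{1}$$
The *secrecy capacity* $C_S$ is the same supremum over non-random $c_n$. Thus $C_S\le C_{\rm ran}$.

The main channel is *symmetrisable* if there are channels $W^x\in\overline{\mathcal W}$, one for each $x\in\mathcal X$, with
$$W^{x'}(y|x)=W^{x}(y|x')\qquad\text{for all }x,x',y. \tag{2}$$
For finite $S$ this is the usual definition. For infinite $S$ the closure is necessary (Remark 2).

A *best channel to the eavesdropper* is a $V_{q^*}$ of which every $V_q$ is a degraded version. Finally, put
$$F_k=\sup_{U\to X^k}\Big[\inf_q I(U;Y_q^k)-\sup_{\mathbf s\in S^k}I(U;Z_{\mathbf s})\Big].$$
Here $U$ takes finitely many values, and $Y_q^k$, $Z_q^k$, $Z_{\mathbf s}$ denote the outputs of $W_q^{\otimes k}$, $V_q^{\otimes k}$, $V_{\mathbf s}$ on input $X^k$.

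> **Theorem.**
>
> (a) If the main channel is symmetrisable, then $C_S=0$. Otherwise $C_S=C_{\rm ran}$.
>
> (b) $C_{\rm ran}=\lim_k F_k/k=\sup_k F_k/k$.
>
> (c) If there is a best channel to the eavesdropper, then $\sup_{\mathbf s}I(U;Z_{\mathbf s})$ may be replaced by $\sup_q I(U;Z_q^k)$ in the definition of $F_k$.

Part (a) is the dichotomy theorem of Bjelaković, Boche and Sommerfeld [4, §3.3]. Taking $k=1$ and $U=X$ in (b) gives their lower bound [4, §3.2],
$$C_{\rm ran}\ge\max_p\Big[\inf_q I(p,W_q)-\sup_q I(p,V_q)\Big],$$
without their best-channel hypothesis. Together, (a)–(c) give their final coding theorem [4, §3.4]. It says that if there is a best channel, then
$$C_S=\lim_{k\to\infty}\frac1k\sup_{U\to X^k}\Big[\inf_q I(U;Y_q^k)-\sup_q I(U;Z_q^k)\Big]$$
when the main channel is non-symmetrisable, and $C_S=0$ otherwise.

## 2. Previous proofs and what is new

**Previous results.** Results under weak secrecy are due to MolavianJazi, Bloch and Laneman [15]. The strong-secrecy proof in [4] combines a coding theorem for compound wiretap channels, Ahlswede's robustification [2] and elimination [1] techniques, and the Csiszár–Narayan theorem [7]. The last of these says that a non-symmetrisable channel has positive capacity.

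The following later results concern finite $S$.

- Wiese, Nötzel and Boche [17] proved (b), using an auxiliary compound/arbitrarily varying channel, Chernoff covering estimates and robustification.
- Nötzel, Wiese and Boche [16] gave another proof of (a), by extending the Csiszár–Narayan code construction.
- Goldfeld, Cuff and Permuter [9] obtained single-letter lower bounds without a best channel from a strong soft-covering lemma. He and Luo [12] obtained such bounds from Csiszár's colouring method.
- Boche, Cai, Chen and Geitz [5] showed in 2026 that maximal error and semantic security give the same capacity. They quote the formula from [16, 17] and the positivity criterion from [7].

Every proof of (a) that I know cites or adapts [7], and that is where its difficulty lies. The proof in [7] needs a codebook lemma controlling joint types of codeword pairs and state sequences, and a decoder defined by divergence and conditional mutual information tests. It then needs a proof that this decoder is unambiguous, and a case analysis of error exponents.

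**What is new.** The contribution is the proof.

1. Lemmas 1 and 2 replace the whole Csiszár–Narayan argument by the nearest point of a convex set and Hoeffding's inequality. The decoder is unambiguous by antisymmetry, and no joint-type conditions are imposed on the codebook. To my knowledge this argument is new.
2. Part (b) is proved directly from one random code. A variance estimate replaces the compound coding theorem and robustification. Leakage is bounded only in expectation.
3. The proof covers infinite $S$. The model of [4] allows this, but the estimates there contain $|S|$.

**Borrowed ideas.** Lemma 3 and the use of a prefix are Ahlswede's [1], as adapted in [4]. The symmetrisable case is Ericson's argument [8]. Pairwise comparison of codewords, and splitting rivals into earlier and later ones, occur in [7]. Convex separation was applied to sets of output distributions in [14, 1]. Section 5 uses the wiretap encoder of [18, 6], Goppa's empirical mutual information [10], a random permutation as in [2], and Hayashi's leakage estimate [11]. Everything we need from these sources is proved below.

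## 3. Tools

We use the basic properties of mutual information and the inequalities of Fano, Jensen and Chebyshev. We also use the Hoeffding–Azuma inequality [13, 3]: if $\xi_1,\dots,\xi_K\in[0,1]$ and $\mathbb E[\xi_i\mid\xi_1,\dots,\xi_{i-1}]\le\mu$ for all $i$, then for $\tau>0$,
$$\Pr\Big[\frac1K\sum_i\xi_i\ge\mu+\tau\Big]\le e^{-2K\tau^2}. \tag{H}$$

For union bounds we need a finite set of states $S_n$. If $S$ is finite, take $S_n=S$ and skip the next paragraph.

In general, pick one state from each occupied cell of a fine grid on the space of channel pairs. This gives a set $S_n\subseteq S$, of size polynomial in $n$, such that every pair $(W_s,V_s)$ is row by row within total variation distance $n^{-3}$ of a pair with state in $S_n$. Round a state sequence of length at most $n$ to $S_n$ in this way. For any code, the outputs before and after rounding can be coupled to differ with probability at most $n^{-2}$. So the error changes by at most $n^{-2}$. For the eavesdropper's two outputs $Z,Z'$, Fano's inequality gives
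$$I(M;Z)-I(M;Z')\le H(Z|Z')=O(1/n).$$
Both bounds are uniform in the code and the states. Hence, in Lemmas 2 and 3, it suffices to consider state sequences over $S_n$.

We take $K=n^6$ and $\tau=n^{-2}$. Then, for large $n$,
$$2|S_n|^n e^{-2K\tau^2}=2|S_n|^ne^{-2n^2}<1. \tag{3}$$

## 4. The dichotomy

### 4.1 An antisymmetric score

**Lemma 1.** *Suppose the main channel is non-symmetrisable. Then there are $\delta>0$ and $f:\mathcal X\times\mathcal X\times\mathcal Y\to[-\frac12,\frac12]$ such that $f(x,x',y)=-f(x',x,y)$ and*
$$\mathbb E_W f(X,x',Y)\ge\delta\qquad\text{for all }x'\in\mathcal X,\ W\in\overline{\mathcal W}.$$
*Under $\mathbb E_W$, the letter $X$ is uniform and $Y$ is the output of $W$ on input $X$.*

*Proof.* Let $D$ be the set of arrays
$$d(x,x',y)=W^{x'}(y|x)-W^x(y|x'),$$
where each $W^x$ ranges over $\overline{\mathcal W}$. The set $D$ is compact and convex, and its elements are antisymmetric in $x,x'$. By hypothesis $0\notin D$. Let $g$ be the point of $D$ nearest to $0$. Then $\langle g,d\rangle\ge\|g\|^2>0$ for all $d\in D$.

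Put $h(x')=\min_{W\in\overline{\mathcal W}}\mathbb E_W\,g(X,x',Y)$, and let $W^{x'}$ attain this minimum. For the corresponding $d$, antisymmetry of $g$ gives
$$0<\langle g,d\rangle=2\sum_{x,x',y}g(x,x',y)\,W^{x'}(y|x)=2|\mathcal X|\sum_{x'}h(x').$$
So $\delta:=\mathbb E\,h(X)>0$. The function
$$f(x,x',y)=g(x,x',y)+h(x)-h(x')$$
is antisymmetric, and $\mathbb E_Wf(X,x',Y)\ge h(x')+\delta-h(x')=\delta$. Finally, rescale $f$ and $\delta$ so that $|f|\le\frac12$. ∎

Given a received word $\mathbf y\in\mathcal Y^m$, say that $\mathbf x$ *beats* $\mathbf x'$ if $\sum_t f(x_t,x'_t,y_t)>0$. By antisymmetry, two words never beat each other.

Let $\mathbf X$ be uniform on $\mathcal X^m$ and be sent over $W_{\mathbf s}$. Applying (H) to the $m$ independent variables $\frac12-f(X_t,x'_t,Y_t)$ gives
$$\Pr[\mathbf X\text{ does not beat }\mathbf x']\le e^{-2m\delta^2}\qquad\text{for all }\mathbf x'\in\mathcal X^m,\ \mathbf s\in S^m. \tag{4}$$
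This holds for *every* fixed rival $\mathbf x'$, including one that the states were chosen to imitate.

**Lemma 2.** *Suppose the main channel is non-symmetrisable. Then there are codes of length $m=\lceil\sqrt n\,\rceil$ with $K=n^6$ codewords whose average error tends to $0$ as $n\to\infty$, uniformly in $\mathbf s\in S^m$.*

*Proof.* Draw $\mathbf X_1,\dots,\mathbf X_K$ independently and uniformly from $\mathcal X^m$. Decode to $i$ if $\mathbf X_i$ beats $\mathbf X_j$ for all $j\ne i$. There is at most one such $i$. If there is none, decode arbitrarily.

Fix $\mathbf s$. Let $\alpha_i$ be the probability, over the channel noise when $\mathbf X_i$ is sent, that $\mathbf X_i$ fails to beat some $\mathbf X_j$ with $j<i$. Define $\beta_i$ likewise with $j>i$. The average error is at most $\frac1K\sum_i(\alpha_i+\beta_i)$.

The variable $\alpha_i$ depends only on $\mathbf X_1,\dots,\mathbf X_i$, and by (4),
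$$\mathbb E[\alpha_i\mid\mathbf X_1,\dots,\mathbf X_{i-1}]\le\mu:=Ke^{-2m\delta^2}.$$
So (H) applies to $\alpha_1,\dots,\alpha_K$. Symmetrically, it applies to $\beta_K,\dots,\beta_1$. By (3) and the union bound, some codebook has average error at most $2(\mu+\tau)$ for all $\mathbf s\in S_n^m$. This bound tends to $0$. ∎

### 4.2 Few codes suffice

**Lemma 3.** *Given random codes satisfying (1), one can choose, for each $n$, realisations $c^1,\dots,c^K$ of $c_n$, with $K=n^6$, such that*
$$\frac1K\sum_i e(c^i,\mathbf s)\le\varepsilon_n,\qquad\frac1K\sum_i\ell(c^i,\mathbf s)\le\varepsilon_n\qquad\text{for all }\mathbf s\in S^n,$$
*where $\varepsilon_n\to0$.*

*Proof.* Draw $K$ independent copies of $c_n$. Apply (H) to $e(c^i,\mathbf s)$ and to $\ell(c^i,\mathbf s)/(n|\mathcal X|)$, both of which lie in $[0,1]$. By (3), there is a draw for which, for all $\mathbf s\in S_n^n$, the average error and leakage exceed their expectations by at most $\tau$ and $n|\mathcal X|\tau$ respectively. Both quantities tend to $0$. ∎

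### 4.3 Proof of (a)

**Non-symmetrisable case.** Take any random codes satisfying (1), and choose $c^1,\dots,c^K$ by Lemma 3. The sender privately picks a uniform index $T\in[K]$. She sends $T$ with the code of Lemma 2, and then sends $M$ with $c^T$. The receiver decodes $T$ and then $M$. The error is at most $o(1)+\varepsilon_n$, uniformly in the states.

Let $Z'$ and $Z$ be the eavesdropper's outputs in the two parts. The index $T$ is independent of $M$, and $Z'$ is independent of $(M,Z)$ given $T$. Therefore
$$I(M;Z',Z)\le I(M;Z',Z\mid T)=I(M;Z\mid T)\le\varepsilon_n.$$
This is a non-random code of length $n+\lceil\sqrt n\,\rceil$ with $J_n$ messages. Other lengths are obtained by padding with a fixed letter. Hence $C_S\ge C_{\rm ran}$.

**Symmetrisable case.** Let a code with $J$ messages have error at most $\varepsilon$ over every $W_{\mathbf s}$. With $W^x$ as in (2), each channel $W^{\mathbf x}=\bigotimes_tW^{x_t}$ is a limit of mixtures of the $W_{\mathbf s}$. So the error over $W^{\mathbf x}$ is also at most $\varepsilon$.

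Let $(M,\mathbf X)$ and $(M',\mathbf X')$ be two independent uniform messages with their encodings. Draw $\mathbf Y$ from
$$W^{\mathbf X'}(\cdot|\mathbf X)=W^{\mathbf X}(\cdot|\mathbf X').$$
The decoder's output equals $M$ with probability at least $1-\varepsilon$, and it equals $M'$ with probability at least $1-\varepsilon$. Thus $1/J=\Pr[M=M']\ge1-2\varepsilon$. So $\varepsilon<\frac14$ forces $J=1$, and $C_S=0$. ∎

## 5. The capacity formula

### 5.1 Achievability: $C_{\rm ran}\ge F_k/k$

Fix $k$ and $U\to X^k$. Let $p$ be the law of $U$ and $\mathcal U$ its support. Put
$$I_Y=\inf_qI(U;Y_q^k),\qquad I_Z=\sup_{\mathbf s\in S^k}I(U;Z_{\mathbf s}).$$
We may assume $I_Y>I_Z$. Fix $\eta$ with $0<3\eta<I_Y-I_Z$, and let
$$J=\lceil e^{n(I_Y-I_Z-3\eta)}\rceil,\qquad L=\lceil e^{n(I_Z+\eta)}\rceil.$$

**The random code.** The length is $nk$. Draw independent words $\mathbf U_{jl}\sim p^{\otimes n}$ for $j\in[J]$ and $l\in[L]$. Independently, draw a uniform permutation $\pi$ of the $nk$ time slots.

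To send $j$, the encoder privately picks a uniform $l$ and passes each letter of $\mathbf U_{jl}$ through $U\to X^k$. It transmits the resulting $n$ blocks of $k$ letters in the slots assigned by $\pi$.

The receiver undoes $\pi$ and obtains $\mathbf Y\in(\mathcal Y^k)^n$. It *accepts* a word $\mathbf u$ if the empirical distribution of the $n$ pairs $(u_i,Y_i)$ has mutual information at least $I_Y-\eta$. It outputs the index $j$ of the first accepted codeword, or an arbitrary message if there is none.

Fix $\mathbf s\in S^{nk}$. All bounds below are uniform in $\mathbf s$.

**The sent word is accepted.** Let $(U_1,\dots,U_n)$ be the sent word. Let $q$ be the empirical distribution of $\mathbf s$, and let $P_q$ be the law of $(U,Y_q^k)$.

Two distinct blocks $i,i'$ occupy $2k$ slots sampled without replacement. If their states were instead sampled with replacement, they would be i.i.d. with law $q$. The two sampling schemes differ in total variation by at most the probability of a repeated slot, which is at most $\binom{2k}2/(nk)\le2k/n$. So the joint law of $(U_i,Y_i)$ and $(U_{i'},Y_{i'})$ is within $2k/n$ of $P_q\otimes P_q$.

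Let $\hat P$ be the empirical distribution of the pairs $(U_i,Y_i)$. Expanding the square gives
$$\mathbb E\big(\hat P(u,y)-P_q(u,y)\big)^2\le\frac{1+4k}{n}\qquad\text{for all }(u,y)\in\mathcal U\times\mathcal Y^k.$$
Mutual information is uniformly continuous on the distributions on $\mathcal U\times\mathcal Y^k$, and $I(P_q)\ge I_Y$. By Chebyshev's inequality, the sent word is accepted with probability $1-o(1)$.

**No other word is accepted.** Every other codeword is independent of $\mathbf Y$. If $(\mathbf u,\mathbf y)$ has empirical distribution $P$, then
$$\prod_ip(u_i)\le\prod_iP(u_i)=e^{-nI(P)}\prod_iP(u_i|y_i).$$
For fixed $\mathbf y$ and $P$, such words $\mathbf u$ therefore have total probability at most $e^{-nI(P)}$. There are only polynomially many empirical distributions $P$. So the probability that some other codeword is accepted is at most
$$JL\,n^{O(1)}e^{-n(I_Y-\eta)}\le n^{O(1)}e^{-n\eta}\to0.$$

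**The leakage vanishes.** Fix $\pi$. After reordering, the eavesdropper sees the sent word through a product channel $G=\bigotimes_{i=1}^n G_i$ with $I(p,G_i)\le I_Z$. Let $Q_i$ be the output law of $G_i$ under $p$, and let $Q=\bigotimes_i Q_i$. On the support of $Q$ define
$$r_i(u,z)=\frac{G_i(z|u)}{Q_i(z)}\in\Big[0,\frac1{\min p}\Big],\qquad r(\mathbf u,\mathbf z)=\prod_ir_i(u_i,z_i).$$

Choose $\rho\in(0,1]$, depending only on $p$ and $\eta$, such that
$$v^{1+\rho}\le v+\rho\,(v\log v+\eta/2)\qquad\text{for }0\le v\le1/\min p.$$
This is possible because the Taylor remainder in $\rho$ is at most $\frac12\rho^2\max(v,v^2)\log^2v$, which is $O(\rho^2)$ on this interval. Substituting $v=r_i(u,z)$ and averaging over $p\otimes Q_i$ gives
$$\sum_{u,z}p(u)G_i(z|u)\,r_i(u,z)^\rho\le1+\rho(I_Z+\eta/2)\le e^{\rho(I_Z+\eta/2)}. \tag{5}$$

Given the codebook and the message $j$, the eavesdropper's output has law $P_j=\frac1L\sum_lG(\cdot|\mathbf U_{jl})$. The leakage is at most $\frac1J\sum_jD(P_j\|Q)$. Let $\mathbf Z$ be the output of $G$ on input $\mathbf U_{11}$. Then
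$$\begin{aligned}
\mathbb E\,\ell&\le\mathbb E\log\Big(\frac1L\sum_lr(\mathbf U_{1l},\mathbf Z)\Big)\\
&\le\mathbb E\log\Big(1+\frac{r(\mathbf U_{11},\mathbf Z)}L\Big)\\
&\le\frac{\mathbb E\,r(\mathbf U_{11},\mathbf Z)^\rho}{\rho L^\rho}
\;\le\;\frac1\rho\,e^{-n\rho\eta/2}.
\end{aligned}$$
The first step uses symmetry in $j$ and $l$. The second is Jensen's inequality, since $\mathbb E[r(\mathbf U_{1l},\mathbf Z)\mid\mathbf U_{11},\mathbf Z]=1$ for $l\ne1$. The third uses $(1+v)^\rho\le1+v^\rho\le e^{v^\rho}$. The last uses (5) in each of the $n$ independent coordinates.

So (1) holds at rate $(I_Y-I_Z-3\eta)/k$. Lengths not divisible by $k$ are obtained by padding. Letting $\eta\to0$ and optimising over $U\to X^k$ gives $C_{\rm ran}\ge F_k/k$.

### 5.2 Converse and proof of (b)

Take random codes satisfying (1), and choose $c^1,\dots,c^K$ by Lemma 3. Let $X^n$ be the encoding of $M$ by $c^T$, where $T$ is uniform on $[K]$ and independent of $M$.

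Each $W_q^{\otimes n}$ is a mixture of the $W_{\mathbf s}$. So $M$ can be decoded from $(Y_q^n,T)$ with error at most $\varepsilon_n$, and Fano's inequality gives
$$(1-\varepsilon_n)\log J_n-\log2\le I(M;Y_q^n,T)\le I(M;Y_q^n)+\log K.$$
Also $I(M;Z_{\mathbf s})\le I(M;Z_{\mathbf s}\mid T)\le\varepsilon_n$ for every $\mathbf s$. Taking $U=M$ in the definition of $F_n$, we obtain
$$F_n\ge(1-\varepsilon_n)\log J_n-\log(2n^6)-\varepsilon_n.$$
Together with §5.1, this yields
$$\sup_kF_k/k\le C_{\rm ran}\le\liminf_nF_n/n.$$
This proves (b), including the existence of the limit. ∎

### 5.3 Proof of (c)

Each $V_{\mathbf s}$ is a degraded version of $V_{q^*}^{\otimes k}$, and each $V_q^{\otimes k}$ is a mixture of the $V_{\mathbf s}$. By data processing and convexity of mutual information in the channel,
$$\sup_{\mathbf s}I(U;Z_{\mathbf s})\le I(U;Z_{q^*}^k)\le\sup_qI(U;Z_q^k)\le\sup_{\mathbf s}I(U;Z_{\mathbf s}).$$
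So all these quantities are equal. ∎

## 6. Remarks

**1. Positive rate.** The proof of Lemma 2 works unchanged with $m=n$ and $K=\lceil e^{\delta^2n}\rceil$. It then gives codes of rate $\delta^2>0$ with deterministic encoders. So Lemmas 1 and 2 also prove the positivity theorem of [7] for unconstrained channels.

**2. The closure in (2) is needed.** Let $\mathcal X=\{0,1\}$ and $S=(0,1)$. Let $Y=X+N$ with integer addition and $N\sim\mathrm{Bernoulli}(s)$, and let the eavesdropper see nothing. Equation (2) can be satisfied only with the limiting parameters $s=0$ and $s=1$. By the Theorem, $C_S=0$, while a uniform input gives $C_{\rm ran}\ge\frac12\log2$. So the dichotomy would be false for this channel if symmetrisability were defined without the closure.
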